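\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
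\newcommand{\fS}{\mathfrak{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RHom}{\mathrm{RHom}}

\title[The LSC with optimal coefficients]{The Lefschetz standard conjecture with optimal coefficients for Kummer-type hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Lefschetz standard conjecture with coefficients in $\bZ[1/(n+1)!]$ for every $2n$-dimensional projective variety of generalized Kummer deformation type, and we show that no smaller ring suffices. With the same coefficients, we prove the Hodge conjecture for all powers of a very general member of each polarized family.
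\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The standard conjectures}
Let $Y$ be a smooth complex projective variety of dimension $m$ with an ample class $h$, and let $L_h$ be cup product with $h$. By the hard Lefschetz theorem, $L_h$ and the grading operator belong to a unique $\mathfrak{sl}_2$-triple. Its third member is denoted by $\Lambda_h$.

\begin{Def}
For a subring $R\subset\bC$, let $H^*(Y,R)\subset H^*(Y,\bC)$ be the $R$-span of the integral classes. Thus torsion is discarded. A class is \emph{$R$-algebraic} if it is an $R$-linear combination of classes of subvarieties. A linear map between cohomology groups is $R$-algebraic if it is induced by an $R$-algebraic class on the product.
\end{Def}

The Lefschetz standard conjecture (LSC) is the following statement.

\begin{Conj}[\cite{Gr}]\label{LSC}
The operator $\Lambda_h$ is $\bQ$-algebraic.
\end{Conj}

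\begin{Rem}
Conjecture \ref{LSC} is equivalent to the algebraicity of the inverses of the maps $L_h^{m-k}\colon H^k\to H^{2m-k}$, and also to the existence of some algebraic isomorphism $H^{2m-k}\to H^k$ for each $k$. It implies that the K\"unneth projectors are algebraic \cite{Kl}. The proofs of these implications introduce denominators, so over a smaller ring each form has to be considered separately.
\end{Rem}

The LSC is known for abelian varieties (see \cite{Kl}), and for hyper-K\"ahler varieties of $K3^{[n]}$ type \cite{CM} and of OG10 type \cite{HS}. The denominators in such theorems are a finer question. For abelian varieties, the integrality of the Fourier transform is tied to the integral Hodge conjecture for one-cycles \cite{BdGF}. For the two infinite series of hyper-K\"ahler varieties, the integral Hodge conjecture for one-cycles is proved in \cite{MO}.

\subsection{Kummer-type irreducible holomorphic symplectic manifolds}

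\begin{Def}
Let $A$ be an abelian surface and $n\geq2$. The \emph{generalized Kummer variety} of dimension $2n$ is the fiber over $0$ of the summation map $A^{[n+1]}\to A$. It is an irreducible holomorphic symplectic manifold (IHSM) \cite{Be}. Its K\"ahler deformations are said to be of \emph{Kummer type}.
\end{Def}

A manifold $X$ of Kummer type has $b_2=7$ and $b_3=8$. Its Beauville--Bogomolov--Fujiki form $q$ is even, of signature $(3,4)$ and discriminant $2(n+1)$.

Foster proved the LSC for projective $X$ in a range of degrees \cite{Fo24}, and then in all degrees when $n$ is even \cite{Fo25}. Wen and Wen \cite{WW} obtained the case of odd $n$ by applying Foster's criterion to the derived equivalences of Donovan, Wang and Zhang \cite{DWZ}. The Hodge conjecture for all powers of $X$ is due to Floccari and Fu \cite{FF} for even $n$, and to \cite{WW} for odd $n$; see also \cite{HC}. These theorems have rational coefficients. Our aim is to determine the coefficients that are needed.

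\subsection{The main results}

\begin{Th}\label{main}
Let $X$ be a projective IHSM of Kummer type and dimension $2n\geq4$, let $h\in H^2(X,\bZ)$ be ample, and put $R=\bZ[1/(n+1)!]$.
\begin{enumerate}
\item The K\"unneth projectors and the operator $\frac{q(h)}{2}\Lambda_h$ are $R$-algebraic.
\item For every $k$, some cycle in $\mathrm{CH}^k(X\times X)\otimes R$ induces an isomorphism
\[
H^{4n-k}(X,R)\xrightarrow{\ \sim\ }H^k(X,R).
\]
\item Let $R\subset R'\subset\bQ$ be a ring and $k\leq 2n$. If $L_h^{2n-k}\colon H^k(X,R')\to H^{4n-k}(X,R')$ is invertible, then its inverse is $R'$-algebraic.
\item The ring $R$ is optimal. For every $n\geq2$ there is a four-dimensional family of pairs $(X,h)$ with $q(h)=2$ such that, for a subring $R'\subset\bQ$, the operator $\Lambda_h$ is $R'$-algebraic if and only if $R\subset R'$.
\end{enumerate}
\end{Th}

The ring $R$ depends on neither $X$ nor $h$. In particular, (2) holds at primes $p>n+1$ dividing $q(h)$, where the hard Lefschetz theorem for $h$ fails with $\Zp$-coefficients. Tensoring with $\bQ$ recovers the main theorem of \cite{Fo25} and its extension to odd $n$. Our proof uses neither of these.

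The method also gives an integral refinement of the Hodge conjecture.

\begin{Th}\label{IHC}
Let $X$ be as above, with transcendental lattice $T$. Assume that $T$ has rank two or that $\mathrm{End}_{\mathrm{Hdg}}(T_\bQ)=\bQ$. Let $c$ be the largest integer dividing the form $q|_T$. Then for all $m$, every Hodge class in $H^*(X^m,R[1/c])$ is $R[1/c]$-algebraic.

If the Picard number is at most three, then $R[1/c]=R$. In particular, the Hodge conjecture with coefficients in $R$ holds for all powers of a very general member of each polarized family, and for all powers of every $X$ of Picard number two.
\end{Th}

Both theorems come from the following statement. Its analogue over $\bQ$ is the theorem of \cite{FF,WW} that $X$ is motivated by its intermediate Jacobian.

\begin{Th}[Theorem \ref{summand}]\label{summandintro}
There is an abelian fourfold $J$ such that, for every prime $p>n+1$, the identity of $H^*(X)$ factors, by $\Zp$-algebraic maps, through a finite direct sum of tensor powers of $H^1(J)$.
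\end{Th}

\subsection{Strategy of proof}
In \cite{Fo25} the correspondences are components of the Chern character of a deformed Fourier--Mukai kernel. Extracting a cycle of codimension $k$ from a Chern character costs a factor $(k-1)!$, and the LSC requires codimensions up to $2n$. To reach the primes between $n+1$ and $2n$, we write the diagonal as a polynomial in classes of smaller codimension. There are four steps.
\begin{enumerate}
\item[(i)] The group $\Gamma=(\bZ/(n+1))^4$ acts on $X$. Each eigenspace $H^*(X)_\chi$ has a class $\xi_\chi$ of lowest degree, which generates it over the invariant part \cite{FF} (see \cite[Proposition 1.4]{WW}). We refine this to a closed formula for the diagonal, extending Markman's formula for the invariant part. The use of such a formula for the LSC goes back to \cite{CM,Fo24}.
\item[(ii)] We realize each $\xi_\chi$ as a characteristic class of a stable vector bundle that deforms with $X$ and whose rank divides $(n+1)!$.
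\item[(iii)] The other factors in the formula come from Markman's sheaves on $X\times J$ \cite{Ma23}. They are contracted by $\Spin_7$-invariant tensors, which we show to be $R$-algebraic on powers of $J$.
\item[(iv)] The factorials in the formula cancel those lost in passing from sheaves to cycles. This proves Theorem \ref{summandintro}. Invariant theory over $\Zp$ and a computation with Nakajima operators then give Theorems \ref{main} and \ref{IHC}.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{prelim} collects facts about the LLV algebra and twisted sheaves. Sections \ref{diagonal}, \ref{bundles} and \ref{fourfold} carry out steps (i), (ii) and (iii). Section \ref{invariant} contains the proofs of Theorems \ref{summandintro} and \ref{IHC}, and Section \ref{lefschetz} that of Theorem \ref{main}. Section \ref{remarks} describes what is left open.

\begin{Not}
We work over $\bC$. Put $N=n+1\geq3$, $R=\bZ[1/N!]$ and $\tilde R=R[e^{2\pi i/N}]$. A rational class is $R$-algebraic if and only if it is $\Zp$-algebraic for all primes $p>N$, and also if and only if it is $\tilde R$-algebraic. Note that $p>N$ implies $p\geq5$.
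\end{Not}

\section{The LLV algebra and twisted sheaves}\label{prelim}

\subsection{The LLV algebra}
Let $X$ be of Kummer type. We use the following results of \cite{Ve1,LL}. The operators $L_a$ and $\Lambda_a$, for $a\in H^2(X,\bQ)$ with $q(a)\neq0$, generate the orthogonal Lie algebra of the sum of $H^2(X,\bQ)$ and a hyperbolic plane. Its subalgebra
\[
\fg=\so(H^2(X,\bQ))
\]
acts by derivations of degree zero, kills the Chern classes of $X$, and commutes with every automorphism of $X$ that is trivial on $H^2$. The map $a\mapsto\frac{q(a)}2\Lambda_a$ extends to a $\fg$-equivariant linear map on $H^2(X,\bQ)$. The \emph{Weil operator}, which is $i(r-s)$ on $H^{r,s}$, lies in $\fg_\bR$. By the surjectivity of the period map \cite{Hu}, the Weil operators of the deformations of $X$ span $\fg_\bR$.

\subsection{The $\kappa$-class}
For a twisted coherent sheaf $E$ of rank $r>0$, let $\kappa(E)$ be the $r$th root with constant term $r$ of $\ch(E^{\otimes r}\otimes\det(E)^{-1})$, the tensor power being derived \cite{Ma20}. For an untwisted complex of rank $r\neq0$ we put $\kappa(E)=\ch(E)\exp(-c_1(E)/r)$. The two definitions agree when both apply, and $\kappa_1=0$. For any even class $x=\sum x_j$ with $x_j\in H^{2j}$, put
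\begin{equation}\label{chern}
c(x)=\exp\Big(\sum_{j\geq1}(-1)^{j-1}(j-1)!\,x_j\Big),
\end{equation}
so that $c(\ch(E))$ is the total Chern class of $E$.

\begin{Lem}\label{newton}
Let $E$ be a twisted coherent sheaf on a smooth projective variety $Y$, of rank $r$ prime to $p$. Then $(j-1)!\,\kappa_j(E)$ is $\Zp$-algebraic for $1\leq j<2p$.
\end{Lem}
\begin{proof}
The binomial series $(1+t)^{1/r}$ has coefficients in $\bZ[1/r]$. Hence $r^e\kappa(E)=\ch(y)$ for some $e\geq 0$ and $y\in K_0(Y)$. Since $\ch_1(y)=0$, formula \eqref{chern} writes $c_j(y)$ as $\pm(j-1)!\,\ch_j(y)$ plus a polynomial in the classes $(i-1)!\,\ch_i(y)$, $2\leq i<j$, with denominators dividing $\lfloor j/2\rfloor!$. The claim follows by induction on $j$.
\end{proof}

\begin{Th}[Verbitsky {\cite[\S11]{Ve2}}, Markman {\cite[\S6]{Ma20}}]\label{hyperhol}
Let $F$ be a vector bundle on a manifold of Kummer type. Assume that $F$ is slope-stable for some K\"ahler class and that $\kappa_2(F)$ is $\fg$-invariant. Then every manifold in the same deformation class carries a twisted vector bundle whose $\kappa$-class is a parallel transport of $\kappa(F)$.
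\end{Th}

In this theorem the bundle is transported along a generic twistor path. One stable K\"ahler class is enough to start such a path, because stability is open in the K\"ahler class \cite[Theorem 5.1.1]{LT}; compare \cite[\S7]{Fo25}.

\section{The diagonal of a generalized Kummer variety}\label{diagonal}

Let $A$ be the square of an elliptic curve, with product principal polarization $\vartheta$, and let $K\subset A^{[N]}$ be the generalized Kummer variety. The group $\Gamma=A[N]$ acts on $K$ by translations $t_\gamma$, and
\[
\nu\colon A\times K\to A^{[N]},\qquad (x,Z)\mapsto Z-x,
\]
is an \'etale $\Gamma$-cover. Let $H^*(K)_\chi\subset H^*(K,\bC)$ be the subspace on which each $t_\gamma^*$ acts by $\chi(\gamma)$. The order of the character $\chi$ is always denoted by $d$, and $M=N/d$.

\subsection{Nakajima operators}
The space $\bF=\bigoplus_mH^*(A^{[m]},\bC)$ is the Fock space of operators $\fa_i(\alpha)$, $\alpha\in H^*(A)$, with $[\fa_i(\alpha),\fa_j(\beta)]=-i\,\delta_{i+j,0}\int_A\alpha\beta$ \cite{Na}. Fix the monomial basis of the exterior algebra $H^*(A,\bZ)$. Then $H^*(A^{[m]},\bC)$ has a basis of \emph{Nakajima monomials}
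\[
\fa_{-\lambda_1}(\alpha_1)\cdots\fa_{-\lambda_\ell}(\alpha_\ell)|0\rangle,
\]
where $\lambda$ is a partition of $m$. Such a monomial comes from an integral homology class on the locus of subschemes with cycle of the form $\sum\lambda_ix_i$. Monomials with different partitions are orthogonal. For fixed $\lambda$, the Poincar\'e pairing is $(-1)^{m-\ell}\prod\lambda_i$ times the pairing of $A^\ell$ summed over permutations of equal parts. Its determinant has no prime factor larger than $m$.

Let $\cI$ be the ideal sheaf of the universal subscheme in $A^{[m]}\times A$, and put $G_k(\alpha)=-\int_A\ch_{k+2}(\cI)\,\alpha$ for $k\geq0$. As $A$ has trivial tangent bundle, \cite[Theorem 4.6]{LQW} says that cup product with $G_k(\alpha)$ is the operator
\begin{equation}\label{LQW}
-\frac1{(k+2)!}\sum_{i_1+\dots+i_{k+2}=0}{:}\fa_{i_1}\cdots\fa_{i_{k+2}}{:}\,(\Delta_*\alpha).
\end{equation}
Here the indices are nonzero, annihilation operators are placed on the right, and $\Delta\colon A\to A^{k+2}$ is the diagonal. We have $H^2(K,\bZ)=G_0(H^2(A,\bZ))\oplus\bZ\delta$, where $\delta=-G_1(1)$ is half the exceptional divisor. The class $\vartheta_K=G_0(\vartheta)|_K$ is primitive, and $q(\vartheta_K)=2$.

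Let $\bF^d\subset H^*(A^{[N]},\bC)$ be spanned by the monomials all of whose parts are divisible by $d$. The next lemma is an integral version of a description found in \cite{GS,NW}.

\begin{Lem}\label{twistedfock}
There are graded isomorphisms $j_\chi\colon\bF^d\to H^*(A)\otimes H^*(K)_\chi$ such that
\begin{equation}\label{compression}
\int_{A\times K}j_\chi(x)\cdot\nu^*c\cdot j_{\chi^{-1}}(y)=N^4\int_{A^{[N]}}x\cdot c\cdot y
\end{equation}
for all $c\in H^*(A^{[N]})$. The images of the Nakajima monomials under all the $j_\chi$ form an $\tilde R$-basis of $H^*(A\times K,\tilde R)$.
\end{Lem}
\begin{proof}
Let $Y\subset A^{[N]}$ be the closed set of subschemes whose cycle is divisible by $d$, and let $\mathcal U$ be an open neighborhood that deformation retracts onto it. If $(x,Z)\in\nu^{-1}(Y)$ and $Z$ has cycle $dz$, then the sum $s(z)$ of the points of $z$ lies in $A[d]$. Translating $Z$ by $\gamma$ adds $M\gamma$ to $s(z)$. Write $\chi(\gamma)=\chi'(M\gamma)$ for a character $\chi'$ of $A[d]$. Then $\chi'(s(z))$ extends to a locally constant function $f_\chi$ on $\nu^{-1}(\mathcal U)$, which transforms by $\chi$ and satisfies $f_\chi f_{\chi^{-1}}=1$.

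Lift each monomial $x\in\bF^d$ to a compactly supported integral class $\tilde x$ on $\mathcal U$. Define $j_\chi(x)$ to be the extension by zero of $f_\chi\nu^*\tilde x$. Computing the integrals over $\mathcal U$ and its preimage gives \eqref{compression}. Taking $c=1$ shows that $j_\chi$ is injective.

By \cite{GS}, the dimension of $H^*(A\times K)$ is the number of Nakajima monomials, where those with partition $\lambda$ are counted $\gcd(\lambda)^4$ times. This is the sum over $\chi$ of the dimensions of $\bF^d$, so every $j_\chi$ is bijective. Finally, the resulting basis consists of $\tilde R$-integral classes and has Gram determinant in $\tilde R^\times$. It therefore spans $H^*(A\times K,\tilde R)$.
\end{proof}

The lowest degree of $\bF^d$ is $2(N-M)$, and this graded piece is a line. Hence the same is true of $H^*(K)_\chi$. If $d>1$, this degree is at least $4$.

\begin{Def}
Define $\xi_\chi\in H^{2(N-M)}(K)_\chi$ by $1\otimes\xi_\chi=j_\chi\big(\fa_{-d}(1)^M|0\rangle/M!\big)$. Put $\Xi=H^*(K,R)\cap\bigoplus_\chi\bC\xi_\chi$.
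\end{Def}

The classes $\xi_\chi$ are permuted by Galois conjugation, and $\Xi\otimes\tilde R=\bigoplus\tilde R\,\xi_\chi$. Each line $\bC\xi_\chi$ is stable under the simple Lie algebra $\fg$, so $\Xi$ consists of $\fg$-invariant classes.

\subsection{A formula for the diagonal}
Let $\cF_m$ be the relative $\RHom$ complex on $A^{[m]}\times A^{[m]}\times\widehat A$ with fiber $\RHom(I_{Z_1},I_{Z_2}\otimes L)$. It has rank $-2m$. Markman's formula \cite[Theorem 1]{Ma02} for the moduli space $A^{[m]}\times\widehat A$ gives
\begin{equation}\label{markmandiag}
c_{2m+1}(-\cF_m)=0,\qquad c_{2m+2}(-\cF_m)=[\Delta_{A^{[m]}}]\times[\pt].
\end{equation}
Put $J_0=A\times\widehat A$. Let $\cF$ be the pullback of $\cF_N$ to $K\times K\times J_0$ with fiber $\RHom(I_{Z_1},t_x^*I_{Z_2}\otimes L)$, and write $\kappa=\kappa(\cF)$.

\begin{Prop}\label{diagformula}
There are classes $\eta_d\in\Xi\otimes_R\Xi$, of bidegree $(2(N-M),2(N-M))$, such that
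\[
[\Delta_K]=\sum_{d\mid N}\eta_d\cdot\int_{J_0}c_{2M+2}(-\kappa/d).
\]
\end{Prop}
\begin{proof}
Fix $\chi$. The operators $d^{-1/2}\fa_{di}$ satisfy the same relations as the $\fa_i$. Substituting them for the $\fa_i$ gives an isomorphism $H^*(A^{[M]})\to\bF^d$, which multiplies the Poincar\'e pairing by $(-1)^{N-M}$. Let $\phi_\chi$ be its composite with $j_\chi$. Then $\phi_\chi(1)=d^{-M/2}\xi_\chi$.

By \eqref{compression}, cup product with $\nu^*c$ corresponds under $j_\chi$ to cup product with $c$ followed by orthogonal projection onto $\bF^d$. For $c=G_k(\alpha)$, this deletes from \eqref{LQW} the terms having an index not divisible by $d$. Hence
\[
\nu^*G_k(\alpha)\cdot\phi_\chi(x)=d^{(k+2)/2}\,\phi_\chi(G_k(\alpha)\cdot x).
\]

Let $\phi=\phi_\chi\otimes\phi_{\chi^{-1}}\otimes\mu$, where $\mu$ is multiplication by $d^{-l/2}$ on $H^l(\widehat A)$. Let $P$ be the first Chern class of the Poincar\'e bundle. By Grothendieck--Riemann--Roch, $\ch_k(\cF_m)$ is the sum of the terms $(-1)^i\int_A\ch_i(\cI_1)\ch_j(\cI_2)P^l/l!$ with $i+j+l=k+2$. Omitting $\nu^*$ from the notation, we obtain
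\[
\ch_k(\cF_N)\cdot\phi(x)=d^{1+k/2}\phi(\ch_k(\cF_M)\cdot x).
\]
So the class $y=-\ch(\cF_N)/d$, whose constant term is $2M$, satisfies
\[
c_k(y)\cdot\phi(1)=d^{k/2}\phi(c_k(-\cF_M)).
\]
Let $\Delta_\chi$ be the component of $[\Delta_K]$ in $H^*(K)_\chi\otimes H^*(K)_{\chi^{-1}}$. From \eqref{compression} and \eqref{markmandiag} we get
\begin{align*}
(\xi_\chi\otimes\xi_{\chi^{-1}})\,c_{2M+1}(y)&=0,\\
(\xi_\chi\otimes\xi_{\chi^{-1}})\,c_{2M+2}(y)&=\pm N^4d^{2M-1}\,[\Delta_A]\times\Delta_\chi\times[\pt],
\end{align*}
with a sign depending only on $N$ and $d$.

Since $y$ has constant term $2M$, we have $c_{2M+2}(ye^\lambda)=c_{2M+2}(y)-\lambda c_{2M+1}(y)$ for all $\lambda\in H^2$. We may therefore replace $\ch$ by $\kappa$ in the second identity. Now restrict the first factor $A$ to the origin, integrate over $J_0$, and sum over $\chi$. This gives the formula, with $\eta_d=\pm N^{-4}d^{1-2M}\sum\xi_\chi\otimes\xi_{\chi^{-1}}$, the sum being over the characters of order $d$.
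\end{proof}

\section{Slope-stable bundles and the classes $\xi_\chi$}\label{bundles}

The action of $\Gamma$ extends to every deformation $X$ of $K$ \cite{HT}, as the group of automorphisms that are trivial on $H^2$ and $H^3$. The module $\Xi$ is defined by the lowest degree parts of the eigenspaces. So its parallel transport to $X$ does not depend on the path, and we again call it $\Xi$.

\begin{Prop}\label{xi}
If $X$ is projective, every class in $\Xi$ is $R$-algebraic.
\end{Prop}

The proof is given at the end of the section. Let $W\subset A^N$ be the kernel of summation, with its action of the symmetric group $\fS$. Let $K\xleftarrow{\pi_K}\cZ\xrightarrow{\pi_W}W$ be the isospectral Hilbert scheme. The map $\pi_K$ is finite and flat, and
\[
\Theta=(\pi_{K*}\pi_W^*(-))^{\fS}\colon D^b_\fS(W)\longrightarrow D^b(K)
\]
is an equivalence \cite{BKR,Ha,Kr}; see \cite[\S4]{Fo25}. It commutes with $\Gamma$ and respects supports over $W/\fS$. It takes vector bundles to vector bundles of the same rank.

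\begin{Lem}\label{procesi}
We have $\kappa(\pi_{K*}\cO_\cZ)=N!/\sqrt{\td_K}$.
\end{Lem}
\begin{proof}
Let $\cM$ be the Fourier--Mukai transform of an ample $\fS$-linearized line bundle on the dual of $W$. It is an equivariant semihomogeneous bundle on $W$, of some rank $r$. Convolution with $\cM$ is an autoequivalence of $D^b(W)$, and hence of $D^b_\fS(W)$ \cite{Pl}. The corresponding autoequivalence of $D^b(K)$ sends a general point to a bundle $E=\pi_{K*}\pi_W^*t_w^*\cM$. For a Fourier--Mukai kernel of positive rank, the correspondence $\kappa\sqrt{\td}$ reverses degrees \cite[Lemma 4.1]{Ma24}; see also \cite[\S6]{Fo25}. Applying it to the class of a point gives $\kappa(E)\sqrt{\td_K}\in H^0(K)$.

In $K_0(W)_\bQ$, the class of $\cM$ is $r$ times a rational power of a line bundle. The first Chern class of this line bundle is $\fS$-invariant, so one of its powers is algebraically equivalent to a pullback from $W/\fS$. The projection formula gives $\ch(E)=re^\lambda\ch(\pi_{K*}\cO_\cZ)$ for some $\lambda\in H^2(K,\bQ)$, and the lemma follows.
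\end{proof}

Fix $\chi$ of order $d>1$. Let $\sigma\in\fS$ be a product of $M$ disjoint $d$-cycles, and put $C=\langle\sigma\rangle$. Define a character $\tilde\chi$ of $H_1(A,\bZ)$ by $\tilde\chi(\lambda)=\chi(\lambda/N)$. Choose unitary characters $y_1,\dots,y_N$ of $H_1(A,\bZ)$ which are general subject to $y_{\sigma(i)}=y_i\tilde\chi$. Let $y$ be the restriction of $(y_1,\dots,y_N)$ to $H_1(W,\bZ)$, and let $\cL\in\mathrm{Pic}^0(W)$ be the flat line bundle that it defines.

A permutation fixes $y$ if and only if it multiplies all the $y_i$ by the same character. By generality, the stabilizer of $\cL$ in $\fS$ is $C$. Linearize $\cL$ so that $C$ acts trivially on the fiber at $0$, and put
\[
F=\Theta(\Ind_C^\fS\cL).
\]
This is a vector bundle of rank $N!/d$.

\begin{Lem}\label{stable}
The bundle $F$ is slope-stable for some ample class, and $\kappa_2(F)$ is $\fg$-invariant.
\end{Lem}
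\begin{proof}
For stability we follow \cite{St} and \cite[\S7]{Fo25}. Compute slopes on $K$ and on $W$ with the pullbacks of one ample class on $W/\fS$. The action of $\fS$ on $W$ is free outside codimension two. So a subsheaf of $F$ defines an equivariant subsheaf of $\Ind_C^\fS\cL$ of the same rank, whose slope is $N!$ times as large.

The bundle $\Ind_C^\fS\cL$ is a sum of pairwise non-isomorphic line bundles of degree zero, permuted transitively by $\fS$. A saturated subsheaf of slope zero is a partial sum. Hence an equivariant subsheaf of intermediate rank has negative slope, and $F$ is stable for the pulled back nef class. This class satisfies hard Lefschetz because $K\to W/\fS$ is semismall \cite{dCM}. By \cite[Proposition 4.8]{St}, $F$ is stable for nearby ample classes.

View $\gamma=\lambda/N\in\Gamma$ as a point of $W$. It lifts to $u=(\lambda/N-\lambda,\lambda/N,\dots,\lambda/N)$ in the universal cover. Therefore $C$ acts on the fiber $\cL_\gamma$ by a character $\rho_\gamma$ with $\rho_\gamma(\sigma)=y(\sigma u-u)^{\pm1}=\chi(\gamma)^{\pm1}$, where the signs do not depend on $\gamma$. It follows that
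\begin{equation}\label{translate}
t_\gamma^*F\cong\Theta(\Ind_C^\fS(\cL\otimes\rho_\gamma)).
\end{equation}
Every character of $C$ is of the form $\rho_\gamma$, and the sum of these $d$ bundles is $\pi_{K*}\pi_W^*\cL$. So the $\Gamma$-invariant part of $\ch(F)$ is $\ch(\pi_{K*}\cO_\cZ)/d$. The other parts vanish below degree four, and in degree four they lie in $\Xi\otimes\bC$. By Lemma \ref{procesi}, $\kappa_2(F)\in\bQ\,c_2(K)+\Xi\otimes\bQ$.
\end{proof}

\begin{Lem}\label{unit}
The class $\xi_\chi$ is an $\tilde R$-multiple of the $\chi$-component of $\kappa_{N-M}(F)$.
\end{Lem}
\begin{proof}
Since $\xi_\chi$ spans the lowest degree part of $H^*(K)_\chi$, we have $\kappa_{N-M}(F)_\chi=\ch_{N-M}(F)_\chi=t\,\xi_\chi$ for some $t\in\bC$.

Let $W_0\subset W$ consist of the points that take constant values $x_1,\dots,x_M$ on the cycles of $\sigma$, with $\sum x_j=0$. It is connected, contains $0$, is fixed pointwise by $C$, and is stable under the normalizer of $C$. In particular, $C$ acts trivially on $\cL|_{W_0}$. Choose $w\in W_0$ with the $x_j$ distinct, and put
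\[
Q=\sum_\rho\rho(\sigma)\,[\Theta(\Ind_C^\fS(\cO_w\otimes\rho))]\in K_0(K)\otimes\tilde R,
\]
where $\rho$ runs over the characters of $C$. This class is supported on a Hilbert--Chow fiber of dimension $N-M$. So $\ch(Q)$ begins with the class $z$ of a cycle of dimension $N-M$ with coefficients in $\tilde R$.

For an equivariant bundle $E$ on $W$, Frobenius reciprocity shows that the Euler pairing $\langle\Theta(E),Q\rangle$ is the trace of $\sigma$ on $E_w$. For $E=\Ind_C^\fS(\cL\otimes\rho_\gamma)$, this trace is the sum of $\rho_\gamma(g^{-1}\sigma g)$ over the cosets $gC$ in the normalizer of $C$. The centralizer of $\sigma$ has order $d^MM!$, so \eqref{translate} gives
\[
\langle t_\gamma^*F,Q\rangle=d^{M-1}M!\sum_{i\in(\bZ/d)^\times}\chi(\gamma)^i.
\]
Thus the $\chi$-component of $[F]$ pairs with $Q$ to the unit $d^{M-1}M!$. By Riemann--Roch and degree considerations, this pairing is $\pm t\int_K\xi_\chi z$. Hence $t\neq0$ and $t^{-1}\in\tilde R$.
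\end{proof}

\begin{proof}[Proof of Proposition \ref{xi}]
By Lemma \ref{stable} and Theorem \ref{hyperhol}, a parallel transport of $\kappa(F)$ is the $\kappa$-class of a twisted bundle of rank $N!/d$ on $X$. Its component $\kappa_{N-M}$ is $R$-algebraic by Lemma \ref{newton}. The projectors onto the eigenspaces of $\Gamma$ are $\tilde R$-algebraic. So the transport of $\xi_\chi$ is $\tilde R$-algebraic, by Lemma \ref{unit}.

It remains to choose the same path for all $\chi$. The proof of Lemma \ref{stable} gives one ample class for which all these finitely many bundles are stable, so they can be transported along a common generic twistor path. The transported classes $\xi_\chi$, together with $\xi_1=1$, generate $\Xi\otimes\tilde R$.
\end{proof}

\section{Algebraic cycles on the associated abelian fourfold}\label{fourfold}

\subsection{The K\"unneth components of $\kappa$}
Put $S=H^1(J_0,R)$. Choose an oriented basis $e_1,\dots,e_4$ of $H^1(A,\bZ)$ and a basis $f_1,\dots,f_4$ of $H^1(\widehat A,\bZ)$ such that $P=\sum e_if_i$. Let $\kappa^{a,b,l}$ be the component of $\kappa$ in $H^a(K)\otimes H^b(K)\otimes H^l(J_0)$.

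Grothendieck--Riemann--Roch gives $c_1(\cF)=-\delta_1+\delta_2+NP$ and
\begin{equation}\label{kappatau}
\kappa=\tau(u',u''),\qquad u'=\ch(\cI)^\vee e^{-\delta/2N},\qquad u''=\ch(\cI)e^{\delta/2N}.
\end{equation}
Here $u',u''\in H^*(K)\otimes H^*(A)$, and $\tau$ is applied to the factors $H^*(A)$. It is the bilinear map
\[
\tau\colon H^*(A,R)^{\otimes2}\to H^*(J_0,R),\qquad\tau(\alpha,\beta)=e^{P/2}\int_{y\in A}\alpha(y)\,\beta(y+x)\,e^{P(y,L)}.
\]
Let $v=1-N\pt$ be the Chern character of $I_Z$, and let $\hat\alpha=\int_A\alpha e^P\in H^*(\widehat A)$. Then
\begin{equation}\label{omega}
\tau(\alpha,v)=\hat\alpha\,e^{P/2}-N([-1]^*\alpha)\,e^{-P/2},\qquad\tau(v,\beta)=\hat\beta\,e^{-P/2}-N\beta\,e^{P/2}.
\end{equation}
In particular $\kappa^{0,0,4}=N\Omega$, where
\[
\Omega=N\,e_1e_2e_3e_4+N^{-1}f_1f_2f_3f_4-\tfrac14P^2.
\]
We also put $g=\sum(e_i\otimes f_i+f_i\otimes e_i)\in S\otimes S$.

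Rescale $e_1$ by $N$ and $f_1$ by $N^{-1}$, and write $e_j=dz_j$, $f_j=d\bar z_j$. Then $g$ and $\Omega$ become twice the Euclidean form and twice the Cayley form $\mathrm{Re}(dz_1\cdots dz_4)+\frac12\omega^2$, where $\omega=\frac i2\sum dz_jd\bar z_j$. Let $G$ be the closure in $\SO(S,g)$ of the stabilizer of $\Omega$ over $\bQ$. Over $R[i]$ it is the group $\Spin_7$ acting on the octonions. So $G$ is a simply connected semisimple group scheme over $R$, and $S$ is its spin representation.

Define $U=U_0\oplus U_1\oplus U_2\subset H^{\leq2}(J_0,R)$ by
\[
U_0=R,\qquad U_1=S,\qquad U_2=RP\oplus\{\hat\beta-N\beta:\beta\in H^2(A,R)\}.
\]
Each of the two maps \eqref{omega}, truncated to degrees $\leq2$, is an isomorphism $H^*(A,R)\to U$. For example, the first sends $1$ to $-N+NP/2$, the point class to $1+P/2$, and a class $\alpha$ of degree $1$, $2$, $3$ to $N\alpha$, $\hat\alpha-N\alpha$, $\hat\alpha$ respectively.

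We use the first isomorphism for $u'$ and the first argument of $\tau$, and the second for $u''$ and the second argument. Then $\tau$ is a map $U\otimes U\to H^*(J_0,R)$, and the components of $u'$ and $u''$ in $H^a(K)\otimes U_l$ are
\begin{equation}\label{ucomp}
u'_{a,l}=\kappa^{a,0,l},\qquad u''_{a,l}=\kappa^{0,a,l}\qquad(l\leq2).
\end{equation}

The form induced by $g$ on $\bigwedge^2S$ is perfect on $U_2$. Indeed, $P$ has square $-4$, and on the orthogonal second summand the form is $\pm2N$ times the intersection form of $A$. Hence the orthogonal projection $\bigwedge^2S\to U_2$ is defined over $R$.

\subsection{Markman's deformation}
We have $(K\times J_0)/\Gamma=A^{[N]}\times\widehat A$. On the square of this moduli space, the first relative extension sheaf $\mathcal E$ of the universal sheaves is reflexive of rank $2N$. Let $\mathfrak M$ be a component of the marked moduli space containing $K$.

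\begin{Th}[Markman {\cite[\S\S12--13]{Ma23}}]\label{markman}
Over $\mathfrak M$ there are a universal family $\{X_t\}$ and a family of complex tori $\{J_t\}$, which deform $K\times J_0$ together with its $\Gamma$-action. For every $t$, the sheaf $\mathcal E$ deforms to a twisted reflexive sheaf on the square of $(X_t\times J_t)/\Gamma$.
\end{Th}

Local systems on $\mathfrak M$ are trivial \cite[Lemma 2.1]{Ma21}, so we identify the cohomology groups of all the fibers. The only other extension sheaf is supported on the diagonal, which has codimension $2N+2$. Hence, for $j\leq2N+1$ and every $t$, the class $-\kappa_j$ is pulled back from the $\kappa$-class of a twisted sheaf of rank $2N$. In particular, it is a Hodge class on $X_t\times X_t\times J_t$.

\begin{Lem}\label{equivariance}
There is an isomorphism $\fg\cong\mathrm{Lie}(G_\bQ)$ which takes the Weil operator of $X_t$ to that of $J_t$ for every $t$. The submodules $U_l$ are $G$-stable, and $u'$, $u''$ and $\tau$ are $\fg$-invariant.
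\end{Lem}
\begin{proof}
By Proposition \ref{diagformula} and \eqref{kappatau}, $H^{\leq3}(K)$ lies in the ring generated by the K\"unneth factors of $u'$. As $H^1(K)=0$, it is spanned by such factors. Since $\kappa_1=0$, the only components involved are $u'_{0,0}$, $u'_{2,2}$ and $u'_{3,1}$. The ranks of $U_0$, $U_2$, $U_1$ are $1$, $7$, $8$, which are the Betti numbers $b_0$, $b_2$, $b_3$ of $K$. So these three tensors are nondegenerate over $\bQ$. The same holds for $u''$.

Let $\fg$ act on $S_\bQ$ so that $u'_{3,1}$ is invariant. As $u'_{3,1}$ is a Hodge class for every $t$, the Weil operators correspond. They span $\fg_\bR$, so $\kappa_j$ is $\fg$-invariant for $j\leq2N+1$. This covers $\Omega$, so $\fg$ embeds in $\mathrm{Lie}(G_\bQ)$, and both have dimension $21$. It also covers all the classes \eqref{ucomp}. The invariance of $u'_{2,2}$ shows that $U_2$ is stable.

Finally, $\kappa^{a,b,l}$ is invariant for $a,b\leq3$, since its codimension is at most $7\leq2N+1$. By \eqref{kappatau} and the nondegeneracy above, $\tau$ is invariant.
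\end{proof}

\subsection{Invariant tensors are algebraic}
From now on $X=X_t$ is projective and $J=J_t$. The class $u'_{3,1}$ shows that $H^1(J,\bQ)$ is polarizable, so $J$ is an abelian variety. We identify $S^\vee$ with $H^7(J,R)$, and regard tensor products of copies of $S$ and $S^\vee$ as K\"unneth summands of the cohomology of powers of $J$. Tensor products, permutations and contractions of $R$-algebraic tensors are $R$-algebraic.

The class $g$ is algebraic by the Lefschetz $(1,1)$-theorem, and $\Omega\in H^4(J)$ is $R$-algebraic by Lemma \ref{newton}. Let $g^\vee\in S^\vee\otimes S^\vee$ be inverse to $g$. It is a curve class on $J\times J$, and it spans the invariants in $S^\vee\otimes S^\vee$.

\begin{Lem}\label{curve}
The class $g^\vee$ is $R$-algebraic.
\end{Lem}
\begin{proof}
Let $p>N$. The class $(\Omega\times\Omega)\cdot g^3$ is invariant and lies in $S^\vee\otimes S^\vee$. We have
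\[
\int_{J\times J}(\Omega\times\Omega)\frac{g^4}{4!}=\pm\Big(1+1+6\cdot\frac14\Big)=\pm\frac72,\qquad\int_{J\times J}g^\vee\cdot g=\pm8.
\]
So $(\Omega\times\Omega)\cdot g^3=\pm\frac{21}2g^\vee$. This settles every $p\neq7$.

Let $p=7$. We first reduce to $N=3$. The automorphism $e_1\mapsto\frac3Ne_1$, $f_1\mapsto\frac N3f_1$ of $S$ fixes $g$, and it takes $\Omega$ to the corresponding form for $N=3$. By Lemma \ref{equivariance} it identifies the two Lie algebras $\fg$. This identification is induced by a rational similitude of the two spaces $H^2$, whose multiplier is positive since both have signature $(3,4)$. By the surjectivity of the period map and the projectivity criterion \cite{Hu}, it takes the Weil operator of $X$ to that of a projective fourfold of Kummer type. Hence $J$ is isogenous to the torus of this fourfold, by an isogeny of degree prime to $7$ that respects $g^\vee$ up to a unit.

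So let $N=3$. Restrict $\kappa_5$ and $\kappa_6$ to $\pt\times X\times J$, and take the parts that are odd under $[-1]_J$. Since $b_1(X)=b_7(X)=0$, these are $\kappa^{0,3,7}+\kappa^{0,5,5}$ and $\kappa^{0,5,7}$. They are $\bZ_{(7)}$-algebraic by Lemma \ref{newton}. Multiplying them on $X\times J\times J$ and integrating over $X$ shows that
\[
z=\int_X\kappa^{0,3,7}\cdot\kappa^{0,5,7}\in H^7(J)\otimes H^7(J)
\]
is $\bZ_{(7)}$-algebraic. It is invariant, hence a rational multiple of $g^\vee$. It suffices to show that one of its coefficients is a unit.

By \eqref{omega}, the degree seven part of $\tau(v,\beta)$ is $-N\beta P^3/48$ for $\beta\in H^1(A)$, and $-\hat\beta P^3/48$ for $\beta\in H^3(A)$. This is an isomorphism $H^{\mathrm{odd}}(A,R)\to H^7(J_0,R)$. Under it, the value of $z$ on $\alpha\otimes\beta\in H^1(A)\otimes H^3(A)$ is, up to sign,
\begin{equation}\label{number}
\int_KG_1(\alpha)\Big(G_1(\beta)+\frac\delta6G_0(\beta)\Big).
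\end{equation}
Let $\epsilon\colon H^*(A)\to H^{*+2}(K)$ be the correspondence of pairs $(x,Z)$ such that $Z$ has cycle $2[x]+[-2x]$. Then $\epsilon(1)=2\delta$ and $\int_K\epsilon(\alpha)\epsilon(\beta)=-2\int_A\alpha\beta$. Applying \eqref{LQW} to the unit class gives $G_1=-\epsilon/2$. For $\beta\in H^3(A)$ we have $\epsilon(1)G_0(\beta)=(2+(-2)^3)\epsilon(\beta)=-6\epsilon(\beta)$. So the bracket in \eqref{number} is $-\epsilon(\beta)$, and \eqref{number} equals $-\int_A\alpha\beta$. This takes the value $1$ on suitable basis vectors.
\end{proof}

Contracting $g$ with $g^\vee$ shows that the K\"unneth projector onto $H^1(J)$ is $R$-algebraic. Pulling back by addition $J^l\to J$ and applying this projector to each factor gives an $R$-algebraic map
\begin{equation}\label{iota}
\iota_l\colon H^*(J,R)\to S^{\otimes l}.
\end{equation}
It is antisymmetrization in degree $l$, and zero in the other degrees.

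\begin{Prop}\label{tensors}
Every $G$-invariant element of $S^{\otimes a}\otimes(S^\vee)^{\otimes b}$ is $R$-algebraic.
\end{Prop}
\begin{proof}
By Lemma \ref{curve} we may assume that $b=0$. Over an infinite field of odd characteristic, the invariants of $\Spin_7$ on several copies of the octonions are generated by the inner products and the values of the Cayley form \cite{ZS}. Hence, for $p>N$, the invariants in $S^{\otimes a}/p$ are spanned by permutations of tensor products of $g$ and $\iota_4(\Omega)$. The invariants in $S^{\otimes a}$ form a saturated submodule containing these tensors. By Nakayama's lemma they are spanned by them, and each of them is $R$-algebraic.
\end{proof}

\section{Algebraicity of invariant classes}\label{invariant}

\subsection{Factoring the identity}

\begin{Th}\label{summand}
Let $p>N$. There are finitely many $\fg$-equivariant $\Zp$-algebraic maps
\[
\beta_i\colon H^*(X,\bQ)\to S_\bQ^{\otimes k_i},\qquad\alpha_i\colon S_\bQ^{\otimes k_i}\to H^*(X,\bQ)
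\]
such that $\sum\alpha_i\beta_i=\mathrm{id}$.
\end{Th}
\begin{proof}
Transport the formula of Proposition \ref{diagformula} to $X$, and expand it using \eqref{chern}. The $d$th integral becomes a linear combination of terms
\begin{equation}\label{monomial}
\int_J\prod_{i=1}^k(j_i-1)!\,\kappa^{a_i,b_i,l_i},\qquad j_i=\tfrac12(a_i+b_i+l_i)\geq2,
\end{equation}
where $\sum j_i=2M+2$ and $\sum l_i=8$. In particular $\sum(a_i+b_i)=4M-4$.

The denominator of the coefficient of \eqref{monomial} is $d^k$ times the product of the factorials of the multiplicities of the factors. We have $k\leq M+1\leq p$. A multiplicity equal to $p$ would force all the factors to be equal, and then $p$ would divide $8$. So the coefficients lie in $\Zp$.

By \eqref{kappatau}, each factor $(j-1)!\,\kappa^{a,b,l}$ is a sum of terms
\begin{equation}\label{term}
(j-1)!\;\tau_l(u'_{a,l'},u''_{b,l''}),
\end{equation}
where $\tau_l$ is the degree $l$ part of $\tau$. Put $j'=(a+l')/2$ and $j''=(b+l'')/2$. Both are at most $2n+1<2p$. Embed $U_{l'}$ in $S^{\otimes l'}$ by \eqref{iota}. By \eqref{ucomp} and Lemma \ref{newton}, the class $u'_{a,l'}$ is $\Zp$-algebraic if $j'\leq p$, and $p\,u'_{a,l'}$ is $\Zp$-algebraic in any case. The same holds for $u''_{b,l''}$.

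We claim that $(j-1)!$ supplies any missing factor $p$. First, $j'$ and $j''$ cannot both exceed $p$, since that would give $a+b\geq4p>4M-4$. Second, if \eqref{term} is nonzero, then $j\geq j'$. Indeed, $\tau_l(-,u''_{b,l''})$ is then a nonzero equivariant map from $U_{l'}\otimes\bQ$ to $H^b(X)\otimes H^l(J)$. If $b+l<l'$, the target is zero or is $U_l\otimes\bQ$ with $l<l'$. This is impossible, because the three representations $U_l\otimes\bQ$ are irreducible and distinct. Likewise $j\geq j''$. So $p$ divides $(j-1)!$ whenever $j'$ or $j''$ exceeds $p$, which proves the claim.

Thus \eqref{term} has the form $\tau_l(x',x'')$ with $x'$ and $x''$ invariant and $\Zp$-algebraic. The functional $\int_J\prod_i\tau_{l_i}$ is invariant and takes values in $R$. It extends to an invariant $R$-valued functional on a tensor power of $S$, because each $U_l$ is a $G$-equivariant direct summand of $S^{\otimes l}$. This extension is $R$-algebraic by Proposition \ref{tensors}.

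Now multiply by $\eta_d$ and use Proposition \ref{xi}. We find that $[\Delta_X]$ is a finite sum of contractions $\mathsf T(x\otimes y)$, where
\[
x\in H^*(X)\otimes S^{\otimes r},\qquad y\in H^*(X)\otimes S^{\otimes s},\qquad\mathsf T\in(S^\vee)^{\otimes(r+s)}
\]
are invariant and $\Zp$-algebraic. Take $\beta_i$ to be the correspondence $x$, and $\alpha_i$ to be, up to sign, the contraction of $\mathsf T$ with $y$.
\end{proof}

\begin{Cor}\label{ginv}
The action of $\fg$ integrates to an action of $G$ on $H^*(X,R)$. For all $m$, every $\fg$-invariant class in $H^*(X^m,R)$ is $R$-algebraic.
\end{Cor}
\begin{proof}
For each $p>N$, the maps $\beta_i$ identify $H^*(X,\Zp)$ with an equivariant direct summand of $\bigoplus S^{\otimes k_i}\otimes\Zp$. This gives the first statement. Tensor products of the $\beta_i$ send an invariant class on $X^m$ to invariant $\Zp$-integral tensors, which are $\Zp$-algebraic by Proposition \ref{tensors}. The corresponding products of the $\alpha_i$ recover the class.
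\end{proof}

\subsection{Classes depending on divisors}

\begin{Prop}\label{covariant}
Let $D\subset\NS(X)$ be a nondegenerate primitive sublattice, and let $T=D^\perp\subset H^2(X,\bZ)$. Let $p>N$ be a prime that does not divide $q|_T$. Then every class $x\in H^*(X^m,\Zp)$ killed by $\so(T_\bQ)\subset\fg$ is $\Zp$-algebraic.

If $D$ has rank at most three, then no prime $p>N$ divides $q|_T$.
\end{Prop}
\begin{proof}
Put $B=H^2(X,\Zp)$ and $H=H^*(X^m,\Zp)$. The form $q$ is perfect on $B$, and $G\to\SO(B)$ is the spin cover. Totally isotropic subspaces of $B/p$ have dimension at most three, which proves the last statement.

Let $h_1,\dots,h_\rho$ be a basis of $D$. We will write $x$ as the value at $(h_1,\dots,h_\rho)$ of an equivariant polynomial map $B^\rho\to H$ defined over $\Zp$. Let $Z$ be the subscheme of the affine space $B^\rho$ given by $q(y_i,y_j)=q(h_i,h_j)$. Let $Z^\circ$ be the open subscheme on which the $y_i$ are linearly independent. It is smooth over $\Zp$ of relative dimension $7\rho-\rho(\rho+1)/2$.

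\emph{Step 1: a map on $Z^\circ$.} By Witt's theorem, the orthogonal group is transitive on the geometric fibers of $Z^\circ$. By hypothesis, $T$ contains a vector whose square is a unit at $p$, and the reflection in this vector fixes the $h_i$. So $G$ is also transitive on these fibers, and the orbit map $G\to Z^\circ$ is faithfully flat. Its stabilizer is therefore flat over $\Zp$. The generic fiber of the stabilizer is the connected group $\Spin(T_\bQ)$, so the stabilizer fixes $x$. Hence the orbit map of $x$ descends to an equivariant morphism $Z^\circ\to H$.

\emph{Step 2: extension to $Z$.} The complement $Z\setminus Z^\circ$ lies in the special fiber. Let $r$ be the dimension of the radical of $D/p$, and change the basis modulo $p$ so that the last $r$ vectors span this radical. Once the first $\rho-r$ vectors $y_i$ are chosen, the others span a totally isotropic subspace, of some dimension $s\leq r$, in a nondegenerate space of dimension $e=7-\rho+r\geq2r$. Such $r$-tuples form a variety of dimension
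\[
f(s)=s(e-s)-\tfrac12s(s+1)+rs.
\]
For $s<r$ we have $f(s+1)-f(s)=e+r-3s-2>0$. So $Z\setminus Z^\circ$ has smaller dimension than the special fiber of $Z^\circ$. It follows that $Z$ is a complete intersection in which $Z\setminus Z^\circ$ has codimension at least two. Our morphism therefore extends to an element of $(H\otimes\cO(Z))^G$.

\emph{Step 3: lifting.} Call a finite free $G$-module over $\Zp$ \emph{good} if its reduction modulo $p$ has a good filtration. Good modules have no higher $G$-cohomology, and they are closed under extensions, tensor products and direct summands \cite[II.4 and II.B]{Ja}. The minuscule module $S$ is good, so $H$ is good by Theorem \ref{summand}. For odd $p$, restriction from $\mathrm{GL}(B)$ to $G$ preserves good filtrations \cite{Br}. Hence $\Sym^jB^\vee$ and the kernel of $(B^\vee)^{\otimes j}\to\Sym^jB^\vee$ are good.

The equations of $Z$ are invariant, so the Koszul complex resolves $H\otimes\cO(Z)$ by sums of copies of the acyclic module $H\otimes\cO(B^\rho)$. Our element thus lifts to $(H\otimes\cO(B^\rho))^G$. Each of its multihomogeneous components lifts further to an invariant element of $H\otimes(B^\vee)^{\otimes j}$.

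Since $B^\vee=H^{4n-2}(X,\Zp)$, these elements are invariant classes on powers of $X$. They are $\Zp$-algebraic by Corollary \ref{ginv}. The class $x$ is the sum of their contractions with the divisor classes $h_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IHC}]
Under either hypothesis, $\so(T_\bQ)$ is the smallest rational subalgebra of $\fg$ whose real span contains the Weil operator \cite{Za}. It therefore kills every Hodge class on $X^m$. Apply Proposition \ref{covariant} with $D=\NS(X)$.

A very general polarized $X$ has Picard number one and $\mathrm{End}_{\mathrm{Hdg}}(T_\bQ)=\bQ$. If the Picard number is two, this endomorphism field has degree $1$ or $5$, so it is totally real \cite{Za}. Then $H^{2,0}\oplus H^{0,2}$ lies in a single eigenspace, which excludes degree $5$.
\end{proof}

\section{The Lefschetz operators}\label{lefschetz}

By Corollary \ref{ginv} and Proposition \ref{covariant}, it remains to decide which operators preserve the lattice $H^*(X,R)$. This question is topological, so we can answer it on $K$.

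\subsection{An integral degree-reversing operator}
By \eqref{LQW}, cup product with $G_0(\vartheta)$ acts on Nakajima monomials as the derivation $\fa_{-i}(\alpha)\mapsto i\,\fa_{-i}(\vartheta\alpha)$. Its dual Lefschetz operator $\Lambda$ is therefore the derivation
\begin{equation}\label{Lambdafock}
\fa_{-i}(\alpha)\mapsto i^{-1}\fa_{-i}(\Lambda_\vartheta\alpha).
\end{equation}
Through the maps $j_\chi$, the same formulas hold on all of $H^*(A\times K)$. On the other hand $\nu^*G_0(\vartheta)=N\vartheta+\vartheta_K$, so
\begin{equation}\label{Lambdasplit}
\Lambda=N^{-1}\Lambda_\vartheta\otimes1+1\otimes\Lambda_{\vartheta_K}.
\end{equation}
Since $\vartheta$ is principal, $L_\vartheta$, $\Lambda_\vartheta$ and their divided powers preserve $H^*(A,\bZ)$. We have $\Lambda_\vartheta(\pt)=\vartheta$, and $\Lambda_\vartheta(\beta)=\int_A\vartheta\beta$ for $\beta\in H^2(A)$.

\begin{Prop}\label{fourier}
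There is a $\fg$-equivariant automorphism $\Phi$ of $H^*(K,R)$ which maps $H^{4n-k}$ onto $H^k$ and satisfies $\Phi L_a\Phi^{-1}=-\frac{q(a)}2\Lambda_a$ whenever $q(a)\neq0$.
\end{Prop}
\begin{proof}
The Weyl element $\exp(L)\exp(-\Lambda)\exp(L)$ of an $\mathfrak{sl}_2$-triple is compatible with tensor products. For $1\leq i\leq N$, the Weyl element of the class $i\vartheta$ is an automorphism of $H^*(A,R)$. By Lemma \ref{twistedfock} and \eqref{Lambdafock}, that of $\nu^*G_0(\vartheta)$ is an automorphism of $H^*(A\times K,\tilde R)$. By \eqref{Lambdasplit}, the Weyl element $w$ of $\vartheta_K$ is an automorphism of $H^*(K,R)$. It reverses degrees and conjugates $L_{\vartheta_K}$ to $-\Lambda_{\vartheta_K}$. In the standard representation of the LLV algebra, it preserves the hyperbolic plane and acts on $H^2$ as the reflection in $\vartheta_K$.

Minus this reflection is an $R$-point of $\SO(H^2(K,R))$. Its preimage in $G$ is a $\mu_2$-torsor over the principal ideal domain $R$. So it lifts to some $s\in G(R[\sqrt u])$ with $u\in R^\times$. The nontrivial central element of $G$ is the exponential of $\pi$ times a Weil operator, and so it acts on $H^k$ by $(-1)^k$. Hence the operator $s'$, equal to $s$ in even degrees and to $\sqrt u\,s$ in odd degrees, is an automorphism of $H^*(K,R)$.

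Put $\Phi=ws'$. In the standard representation $ws$ is $-1$ on $H^2$, so $\Phi$ commutes with $\fg$. The two sides of the asserted identity are equivariant linear functions of $a$, and they agree at $a=\vartheta_K$. As $H^2$ is irreducible, they agree everywhere.
\end{proof}

\subsection{The small primes}

\begin{Prop}\label{sharp}
For every prime $p\leq N$, the operator $\Lambda_{\vartheta_K}$ does not preserve $H^*(K,\Zp)$.
\end{Prop}
\begin{proof}
Suppose first that $p$ divides $N$. By \eqref{Lambdafock}, $\Lambda G_0(\pt)=G_0(\vartheta)$ on $A^{[N]}$. The component of $\nu^*G_0(\pt)$ in $H^2(A)\otimes H^2(K)$ is $\sum\beta^j\otimes G_0(\beta_j)$, where $\beta_j$ and $\beta^j$ are dual bases of $H^2(A)$. Apply \eqref{Lambdasplit} and compare components in $H^0(A)\otimes H^2(K)$. This gives
\[
\Lambda_{\vartheta_K}(G_0(\pt))=\Big(1-\frac1N\Big)\vartheta_K.
\]
The class $G_0(\pt)$ is integral and $\vartheta_K$ is primitive, so the claim follows.

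Now suppose that $p$ does not divide $N$. If $\Lambda_{\vartheta_K}$ preserved $H^*(K,\Zp)$, then $\Lambda$ would preserve $H^*(A^{[N]},\Zp)$, by \eqref{Lambdasplit} and because $\nu$ has degree prime to $p$. Let $L$ be the line bundle of a fiber of a projection of $A$, so that $\int_A\vartheta\,c_1(L)=1$. Lehn's formula \cite[Theorem 4.6]{Le} for the tautological bundles reads
\[
\sum_mc(L^{[m]})=\exp\Big(\sum_{i\geq1}\frac{(-1)^{i-1}}i\,\fa_{-i}(1+c_1(L))\Big)|0\rangle.
\]
The part of $c(L^{[N]})$ with partition $(p,1^{N-p})$ is thus
\[
\pm\frac{\fa_{-p}(1+c_1(L))\,\fa_{-1}(1+c_1(L))^{N-p}}{p\,(N-p)!}|0\rangle.
\]
By \eqref{Lambdafock}, the pairing of $\Lambda\,c(L^{[N]})$ with the integral class $\fa_{-p}(\pt)\fa_{-1}(\pt)^{N-p}|0\rangle$ is $\pm(\frac1p+N-p)$. This does not lie in $\Zp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a marking so that $X=X_t$ with $t\in\mathfrak M$, and transport $\Phi$ to $X$. The K\"unneth projectors, $\Phi$ and $\Phi^{-1}$ commute with $\fg$ and preserve $H^*(X,R)$. By Poincar\'e duality they are invariant classes in $H^*(X\times X,R)$, so they are $R$-algebraic by Corollary \ref{ginv}. Hence so is $\frac{q(h)}2\Lambda_h=-\Phi L_h\Phi^{-1}$, which proves (1). The component of $\Phi$ in $H^k\otimes H^k$ gives (2).

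The inverse in (3) commutes with $\so(h^\perp)$. After multiplication by a unit of $R'$, its class lies in $H^*(X\times X,R)$. So (3) follows from Proposition \ref{covariant}, with $D$ the saturation of $\bZ h$.

For (4), consider the four-dimensional family of deformations of $K$ along which $\vartheta_K$ stays of type $(1,1)$, and take the open subset on which its transport $h$ is ample. This subset contains the members of Picard number one \cite{Hu}. Here $q(h)=2$, so $\Lambda_h$ is $R$-algebraic by (1). If $R'$ does not contain $R$, then $R'\subset\Zp$ for some prime $p\leq N$. An $R'$-algebraic operator preserves $H^*(X,\Zp)$, and $\Lambda_h$ does not, by Proposition \ref{sharp}.
\end{proof}

\section{Remarks on further progress}\label{remarks}

\begin{Rem}
The natural strengthening of Theorem \ref{IHC} is the Hodge conjecture with coefficients in $R$ for all powers of every projective $X$ of Kummer type. We have not proved this. The missing cases are those in which $T$ has rank four or six and has real or complex multiplication, and, for Picard number four or five, the primes $p>n+1$ dividing $q|_T$. Theorem \ref{summand} holds in these cases too, and reduces the question to integral Hodge classes in tensor powers of $H^1(J)$. Theorem \ref{main} has no such exceptions.
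\end{Rem}

\begin{Rem}
The obstruction in Theorem \ref{main}(4) is topological. We do not decide whether the smallest integral multiple of $\Lambda_h$, or the K\"unneth projectors, are $\bZ$-algebraic. By Proposition \ref{covariant}, any obstruction to this is torsion of order divisible only by primes $p\leq n+1$.
\end{Rem}

\end{document}
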